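# Pair-breaking gap and correlation energy of exciton-polariton condensates beyond the BCS wavefunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossover of exciton-polariton condensates to high density is studied for the exact ground state of the electron-hole-photon Hamiltonian, with the full Coulomb interaction and in the thermodynamic limit. For equal carrier masses we prove that the pair-breaking energy is at least $2g\sqrt{n_{\rm ph}}$ at every density and Coulomb strength, where $g$ is the light-matter coupling and $n_{\rm ph}$ the photon density. In a sufficiently red-detuned cavity this excludes an electron-hole plasma throughout the crossover. For arbitrary masses we derive the high density expansion of the energy through second order in the Coulomb interaction. The BCS wavefunction is exact through first order, and misses a universal multiple of the exciton binding energy per pair. We also obtain the asymptotic photon density, momentum distribution and chemical potential.

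---

Exciton-polariton condensates [1] can be driven toward densities at which their excitons overlap. Do the electrons and holes then unbind? Byrnes, Horikiri, Ishida and Yamamoto [2], and Kamide and Ogawa [3], studied this with a BCS wavefunction. They found that the cavity field takes over the binding, and Ref. [2] estimated a high density gap of $2g\sqrt{n_{\rm ph}}$. Later work refined the mean field theory [4], identified an ultraviolet divergence that must be absorbed into the cavity energy [5], and carried the renormalized theory through the crossover [6]. Gaussian fluctuations have been added for contact interactions [7]. To our knowledge, none of these many-body calculations controls its error. This matters because the ansatz omits screening, which is what unbinds excitons at a Mott transition. Here we dispense with the ansatz, prove the gap formula as an inequality at all densities, and compute the energy that the ansatz misses at high density.

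We use the model of Ref. [2] on a torus of area $A=L^2$, with $\hbar=1$ and spinless carriers restricted to $|k|\le\Lambda$:

$$
\begin{aligned}
H&=H_{\rm kin}+W-\frac{g}{\sqrt A}(P^\dagger a+a^\dagger P)+(\omega-\mu)a^\dagger a-\frac\mu2(N_e+N_h),\\
H_{\rm kin}&=\sum_k\Big[\frac{k^2}{2m_e}e_k^\dagger e_k+\frac{k^2}{2m_h}h_k^\dagger h_k\Big],\qquad P^\dagger=\sum_ke_k^\dagger h_{-k}^\dagger,\\
W&=\frac1{2A}\sum_{q\ne0}V(q):\!\rho_q^\dagger\rho_q\!:,\qquad \rho_q=\sum_k(e_{k-q}^\dagger e_k-h_{k-q}^\dagger h_k).
\end{aligned}\tag{1}
$$

Here $g>0$, $\omega>\mu$, and $V(q)=2\pi e^2/|q|$, with the dielectric constant absorbed in $e^2$. The charge $Q=N_e-N_h$ is conserved. With $m_r$ the reduced mass, we set

$$
\epsilon_k=\frac{k^2}{2m_r},\quad \nu=\frac{m_r}{2\pi},\quad \eta=\frac{m_h-m_e}{m_h+m_e},\quad \Gamma=\nu g^2 .
$$

The exciton binding energy is $E_X=2m_re^4$. We write $\mathcal E$ for the ground state energy, $\mathcal E_Q$ for the lowest energy at charge $Q$, and $\mathcal E_{\rm BCS}$ for the minimum over the states

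$$
e^{\lambda a^\dagger-\lambda^2/2}\prod_k(u_k+v_ke_k^\dagger h_{-k}^\dagger)|0\rangle .\tag{2}
$$

Limits in $L$ and $\Lambda$ are taken along convergent subsequences, and the results hold for all of them.

The photon can be eliminated by the coherent state method of Hepp and Lieb [8]. Define

$$
H_\Delta=H_{\rm kin}+W-\Delta(P+P^\dagger)-\frac\mu2(N_e+N_h),\qquad
F(\Delta)=\frac{(\omega-\mu)\Delta^2}{g^2}+\frac{E(\Delta)}A ,
$$

where $E(\Delta)$ is the lowest eigenvalue of $H_\Delta$. The operators $a$ and $a^\dagger a$ are the integrals of $z$ and $|z|^2-1$ against $|z\rangle\langle z|\,d^2z/\pi$. In any state, therefore,

$$
\langle H\rangle+\omega-\mu=\int d\mathbb P(z)\big[(\omega-\mu)|z|^2+\langle H_\Delta\rangle_z\big],\qquad \Delta=\frac{g|z|}{\sqrt A}.\tag{3}
$$

Here $\mathbb P$ is the Husimi distribution, and $\langle\cdot\rangle_z$ is the conditional carrier state with the phase of $z$ rotated away. Combining (3) with coherent trial states gives

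$$
A\min F-(\omega-\mu)\le\mathcal E\le A\min F .\tag{4}
$$

In a ground state it also gives

$$
\int d\mathbb P(z)\Big\{A[F(\Delta)-\min F]+[\langle H_\Delta\rangle_z-E(\Delta)]\Big\}\le\omega-\mu .\tag{5}
$$

At fixed $\Lambda$, the function $E(\Delta)/A$ is Lipschitz uniformly in $L$, so we may take $F$ to converge locally uniformly. By (5), the photon density is $n_{\rm ph}=\Delta^2/g^2$ at the minimizer of the limiting $F$. If several minimizers coexist, we use the smallest.

We first consider the gap. The pair-breaking energy is the cost of adding an unpaired electron plus that of adding an unpaired hole. It is measured by the cusp of the energy at zero doping density $n_d$:

$$
E_{\rm gap}=\sum_\pm\ \liminf_{n_d\to0^\pm}\ \liminf_{L\to\infty,\ Q/A\to n_d}\frac{\mathcal E_Q-\mathcal E_0}{|Q|}.
$$

A compressible electron-hole plasma has $E_{\rm gap}=0$.

**Theorem 1.** *Let $m_e=m_h$. For every $\mu<\omega$, $g$, $e^2$ and $\Lambda$,*

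$$
E_{\rm gap}\ge2g\sqrt{n_{\rm ph}}.\tag{6}
$$

The constant is optimal, since equality holds for $e^2=0$ and $0\le\mu\le\epsilon_\Lambda$. The idea is that of Vafa and Witten [9], with the cavity field playing the role of a quark mass. The use of indefinite forms is familiar from the sign problem literature [10], and a related zero-freeness theorem for fermions in external fields appears in Ref. [11].

*Proof.* We first show that the lowest eigenvalue of $H_\Delta$ at charge $Q$ obeys

$$
E_Q(\Delta)\ge E_0(\Delta)+\Delta|Q| .\tag{7}
$$

By continuity we may assume $\Delta>0$. Let $M$ be the number of momenta and $c_k=(e_k,h_{-k}^\dagger)^T$. Then $Q=c^\dagger c-M$, and $\rho_q=\sum_kc_{k-q}^\dagger c_k$ for $q\neq0$. Removing the normal ordering in $W$ shifts the electron and hole dispersions equally. Combining $q$ with $-q$ and using $V\ge0$, we obtain

$$
H_\Delta={\rm const}+c^\dagger\mathsf h\,c+\sum_j\big[c^\dagger(o_j\otimes1)c\big]^2,\qquad \mathsf h=\tilde\xi\otimes\sigma_z-\Delta\sigma_x ,
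$$

where $\tilde\xi$ is real diagonal and the $o_j$ are Hermitian and traceless.

Drop the constant, apply the Trotter formula to ${\rm Tr}\,(z^Qe^{-\beta H_\Delta})$, and decouple each square with a real Gaussian field. This gives a positive average of $z^{-M}\det(1+z\mathsf T)$. The matrix $\mathsf T$ is a product of unitaries $U\otimes1$ and factors $e^{-s\mathsf h}$ whose times $s$ sum to $\beta$. In particular, $\det\mathsf T=1$.

Consider the form $I(f)=\langle f,\sigma_xf\rangle$. The unitaries preserve it, while along $\dot f=-\mathsf hf$,

$$
\dot I=2\Delta\|f\|^2\ge2\Delta|I| .
$$

If $\mathsf Tf=\lambda f$ with $f\ne0$, the evolution multiplies $I$ by $|\lambda|^2$. Since $I$ strictly increases, $I(f)\neq0$. If $I(f)>0$ then $|\lambda|\ge e^{\beta\Delta}$, and if $I(f)<0$ then $|\lambda|\le e^{-\beta\Delta}$.

Since $\sigma_y$ anticommutes with $\mathsf h$, we also have $\mathsf T^\dagger\sigma_y\mathsf T=\sigma_y$. The eigenvalues thus form $M$ pairs $\lambda_j,1/\bar\lambda_j$ with $|\lambda_j|\le e^{-\beta\Delta}$, and

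$$
z^{-M}\det(1+z\mathsf T)=D\prod_{j=1}^M(1+z\lambda_j)(1+\bar\lambda_j/z),\qquad D=\prod_j\bar\lambda_j^{-1}.
$$

The factor $D$ is real because $\det\mathsf T=1$. It is nonzero, continuous in the Gaussian fields, and positive when they vanish. Hence $D>0$.

In the remaining product, the coefficient of $z^0$ is one plus a sum of absolute squares. The coefficient of $z^Q$ has modulus at most $4^Me^{-\beta\Delta|Q|}$. Averaging and taking the Trotter limit gives

$$
{\rm Tr}_Q\,e^{-\beta H_\Delta}\le4^Me^{-\beta\Delta|Q|}\,{\rm Tr}_0\,e^{-\beta H_\Delta},
$$

and $\beta\to\infty$ proves (7).

Now (3) and (7) imply

$$
\mathcal E_Q-\mathcal E_0\ge\min_\Delta\big\{A[F(\Delta)-\min F]+\Delta|Q|\big\}-(\omega-\mu).
$$

After dividing by $|Q|$ and taking $L\to\infty$, the right side is at least a minimizer of $F(\Delta)+\Delta|n_d|$. As $n_d\to0$, these minimizers accumulate only at minimizers of $F$. Each sign of doping therefore contributes at least $g\sqrt{n_{\rm ph}}$. ∎

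We turn next to high density, allowing any mass ratio. Following Ref. [5], we hold the renormalized cavity energy $\omega_R$ fixed and define

$$
\omega=\omega_R+\Gamma\ln\frac{\epsilon_\Lambda}{E_X},\qquad \Delta_0=E_X\,e^{(\mu-\omega_R)/\Gamma},\qquad \tau=\sqrt{E_X/\Delta_0}.
$$

The coefficients of the expansion involve the dimensionless functions

$$
E_k=\sqrt{1+k^4},\quad u_k,v_k=\sqrt{\tfrac12(1\pm k^2/E_k)},\quad b_{kp}=u_kv_p-u_pv_k,\quad \bar b_{kp}=\frac{b_{kp}}{|k-p|}.
$$

With $J_n,K_n$ the Bessel functions and $p'=k+k'-p$, they are

$$
\begin{aligned}
c_1&=2\int_0^\infty\big[J_0(x)^2K_0(x)^2+J_1(x)^2K_1(x)^2\big]dx,\\
c_2&=\frac2\pi\int d^2k\,\frac{\phi_k^2}{E_k},\qquad \phi_k=\frac1{2\pi E_k}\int d^2p\,\frac{v_p^2+k^2u_pv_p}{|k-p|},\\
c_{\rm corr}&=\frac1{4\pi^3}\int\frac{(\bar b_{kp}\bar b_{k'p'}-\bar b_{kp'}\bar b_{k'p})^2\ d^2k\,d^2k'\,d^2p}{E_k+E_{k'}+E_p+E_{p'}+\eta(k^2+k'^2-p^2-p'^2)} .
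\end{aligned}\tag{8}
$$

The last constant depends only on the mass ratio. It is strictly positive, since for $|k|=|p'|$ the second product vanishes while the first generically does not.

**Theorem 2.** *Fix $m_e,m_h,g,E_X>0$ and $\omega_R$. Let $L\to\infty$, then $\Lambda\to\infty$, then $\mu\to\infty$. Then*

$$
\frac{\mathcal E}A=-\nu\Delta_0^2\Big[\frac12+c_1\tau+\Big(\frac\mu{E_X}+\frac{9c_1^2}{16}+c_2+c_{\rm corr}\Big)\tau^2+o(\tau^2)\Big],\tag{9}
$$

*and $\mathcal E_{\rm BCS}/A$ has the same expansion with $c_{\rm corr}$ deleted. In every ground state,*

$$
g\sqrt{n_{\rm ph}}=\Delta_0\big[1+\tfrac34c_1\tau+o(\tau)\big],\tag{10}
$$

$$
\frac1A\sum_k\bigg|\langle e_k^\dagger e_k\rangle-\frac12\Big(1-\frac{\epsilon_k}{\sqrt{\epsilon_k^2+4\Delta_0^2}}\Big)\bigg|=O(\tau\nu\Delta_0),\tag{11}
$$

*and the same holds for the holes.*

The difficulty is to control the long-range interaction uniformly in the area and the cutoff. Until Eq. (19) we measure energy in units of $\Delta$ and momentum in units of $\sqrt{4m_r\Delta}$. The unit of energy density is then $8\pi\nu\Delta^2$. In these units $H_\Delta$ has dispersions $(1\pm\eta)k^2-\tilde\mu$, pairing field $d=1$, and interaction $tW$ with $V(q)=2\pi/|q|$, where

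$$
\tilde\mu=\frac{\mu}{2\Delta},\qquad t=\sqrt{2E_X/\Delta}.
$$

We assume $|\tilde\mu|\le(1-|\eta|)/2$. For later use we also allow $0\le d\le1$ with $\tilde\mu=-1$. Constants $c,C>0$ depend only on $\eta$, and not on $L\ge8$ or $\Lambda$.

Put $\xi_k=k^2-\tilde\mu$, and extend the earlier definitions by $E_k=(\xi_k^2+d^2)^{1/2}$ and $u_k^2,v_k^2=(1\pm\xi_k/E_k)/2$. The transformation

$$
e_k=u_k\gamma_{0,k}+v_k\gamma_{1,-k}^\dagger,\qquad h_{-k}=u_k\gamma_{1,-k}-v_k\gamma_{0,k}^\dagger
$$

gives

$$
H_\Delta=\sum_k(\xi_k-E_k)+K+tW,\qquad K=\sum_{i,k}\big[E_k+(-1)^i\eta k^2\big]\gamma_{i,k}^\dagger\gamma_{i,k}.
$$

The quasiparticle energies are at least $c(1+k^2)$. We denote the quasiparticle vacuum by $\psi_0$ and its expectations by $\langle\cdot\rangle_0$.

The functions $v$ and $1-u$ are smooth, and they and their gradients are $O((1+k^2)^{-1})$. Thus the fields $\gamma_i(f,x)=A^{-1/2}\sum_kf_ke^{ikx}\gamma_{i,k}$ have norm at most $C$ for $f=v$ and $f=1-u$. Moreover,

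$$
\sum_kb_{k-q,k}^2\le CA\min(q^2,1),\qquad
\sum_k|\langle e_k^\dagger e_k\rangle-v_k^2|\le C\big[\langle K\rangle+\sqrt{A\langle K\rangle}\big].\tag{12}
$$

The second bound follows from the Cauchy-Schwarz inequality in any state, and also holds for holes.

**Lemma 1.** *For $R\ge1$, $i,j\in\{0,1\}$ and any normalized $\psi$,*

$$
\int_Adx\int_{\mathbb R^2}dy\,\frac{\|\gamma_i(1,x)\gamma_j(1,x+y)\psi\|^2}{|y|(1+|y|/R)^3}\le CR\langle K\rangle .
$$

*Proof.* The left side is a weighted count of quasiparticle pairs. We use the local exclusion principle of Dyson and Lenard [12]. Filling the Neumann levels shows that $n$ identical fermions in a square of side $r$ have kinetic energy at least $c\,n(n-1)/r^2$ there. Integrating over the position $z$ of the square, we find for either species

$$
\int dz\,\langle n_z(n_z-1)\rangle\le Cr^4\langle K\rangle .\tag{13}
$$

For $r=2$ this gives $\int dz\langle n_z^2\rangle\le C\langle K\rangle$. Using $2nn'\le n^2+n'^2$, the mean number of pairs with separation in any given unit square is at most $C\langle K\rangle$. Summing the weight over unit squares bounds the region $|y|>1$ by $CR\langle K\rangle$.

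For $|y|<1$, write $1/|y|=1+\int_{|y|}^1dr/r^2$. By (13), the mean number of like pairs closer than $r$ is at most $Cr^2\langle K\rangle$. This settles $i=j$.

For unlike pairs, freeze the positions $y_l$ of species 1. Let $r_l$ be the smaller of $1$ and half the distance from $y_l$ to its nearest like neighbor. The discs of radius $r_l$ about the $y_l$ are disjoint. On each disc, the Sobolev inequality gives

$$
\int\frac{|f|^2}{|x-y_l|}\le C\int\Big(r_l|\nabla f|^2+\frac{|f|^2}{r_l}\Big).
$$

Up to a constant factor and an error $C\langle K\rangle$, we may therefore replace $1/|x-y_l|$ by $1/\max(|x-y_l|,r_l)$. At scale $r$ we then count only pairs with a second particle of species 1 within $2r$ of $y_l$. Such a triple lies in a square of side $8r$ for a set of positions of area at least $cr^2$. Since

$$
n_0n_1\le n_0(n_0-1)+n_1(n_1-1)\qquad\text{when }n_1\ge2,
$$

Eq. (13) again bounds the count by $Cr^2\langle K\rangle$. ∎

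We now split the interaction by range, as is standard for the electron gas [13]. Fix a smooth radial function $0\le\zeta\le1$, equal to $1$ for $|q|\le1/2$ and to $0$ for $|q|\ge1$. Let $W_R$ be the interaction with potential $V_R(q)=V(q)[1-\zeta(Rq)]$. Then

$$
W=W_R+Y_R-\sum_ks_k(e_k^\dagger e_k+h_k^\dagger h_k),\qquad Y_R=\frac1{2A}\sum_{q\ne0}V(q)\zeta(Rq)\rho_q^\dagger\rho_q\ge0,
$$

with $0\le s_k\le C/R$. Let $\mathcal V_R$ consist of the quadratic and quartic terms of $W_R$ that contain only annihilators after quasiparticle normal ordering. Let $X_\ell$ be $\mathcal V_\ell$ with every $\gamma_{i,k}$ multiplied by $\zeta(k/\ell)$.

**Lemma 2.** *For $1\le\ell\le R$ and any normalized $\psi$,*

$$
\big|\langle W-Y_R-X_\ell-X_\ell^\dagger\rangle-\langle W\rangle_0\big|\le C\Big[R\langle K\rangle+\frac A{R^3}+\sqrt{A\langle K\rangle/\ell}\Big].\tag{14}
$$

*Proof.* By (12), $\langle Y_R\rangle_0\le CA/R^3$. Also by (12), the $s_k$ term differs from its vacuum value by at most $C(R\langle K\rangle+A/R^3)$.

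In real space, $V_R$ is bounded in modulus by $C|y|^{-1}(1+|y|/R)^{-3}$. Apply Wick's theorem to $W_R$. A quartic term containing both creators and annihilators has the form $O'^\dagger O$. Each of $O,O'$ is a nonempty product of annihilators with at most two $u$ fields, one at $x$ and one at $x+y$. Write $\gamma(u,x)=\gamma(1,x)-\gamma(1-u,x)$ and estimate surplus bounded fields by their norms. What remains is a single field or the pair in Lemma 1. These terms therefore total at most $CR\langle K\rangle$.

The Hartree terms vanish because $V_R(0)=0$. The other quadratic terms have coefficients $O((1+|k|)^{-1/2})$, so their number conserving part is at most $C\langle K\rangle$. It remains to compare $\mathcal V_R$ with $X_\ell$.

The quadratic part of $\mathcal V_R$ is $-\sum_k\phi_k^R\gamma_{1,-k}\gamma_{0,k}$, where

$$
\phi_k^R=\frac1A\sum_pV_R(k-p)\big[2u_kv_kv_p^2+(u_k^2-v_k^2)u_pv_p\big].
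$$

We have $|\phi^R_k-\phi^\ell_k|\le C/[\ell(1+k^2)]$. Hence $f_k=\phi_k^R-\zeta(k/\ell)^2\phi_k^\ell$ satisfies $\sum_kf_k^2/(1+k^2)\le CA/\ell$. The quadratic parts thus differ by at most $C\sqrt{A\langle K\rangle/\ell}$.

The quartic part is $(2A)^{-1}\sum_qV_R(q)B_{-q}B_q$, where $B_q$ is the Fourier transform of

$$
B(x)=\gamma_1(v,x)\gamma_0(u,x)+\gamma_0(v,x)\gamma_1(u,x).
$$

Let $B_q^\ell$ be its truncation by $\zeta(k/\ell)$. The anticommutation relations and (12) give

$$
\|B_q^\dagger\psi\|^2\le\|B_q\psi\|^2+CA\min(q^2,1),\qquad \frac1A\sum_q\|B_q\psi\|^2\le C\langle K\rangle,\tag{15}
$$

and likewise for $B^\ell_q$. The second bound uses Plancherel's identity and the boundedness of the $v$ fields.

In $B-B^\ell$, one of the two fields has $|k|\ge\ell/2$. The same argument then gives $A^{-1}\sum_q\|(B_q-B_q^\ell)\psi\|^2\le C\langle K\rangle/\ell^2$. Since $B_q^\ell=0$ for $|q|>2\ell$, applying this at $\ell,2\ell,4\ell,\dots$ yields

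$$
\frac1A\sum_q(1+|q|)\|(B_q-B_q^\ell)\psi\|^2\le C\langle K\rangle/\ell .\tag{16}
$$

The difference of the quartic parts is

$$
\frac1{2A}\sum_q\Big[(V_R-V_\ell)B_{-q}B_q+V_\ell\,(B_{-q}+B_{-q}^\ell)(B_q-B_q^\ell)\Big].
$$

Both potentials are at most $CR$, and

$$
\frac1A\sum_q(V_R-V_\ell)^2q^2\le\frac C{\ell^2},\qquad \frac1A\sum_q\frac{V_\ell^2\min(q^2,1)}{1+|q|}\le C .
$$

The Cauchy-Schwarz inequality with (15) and (16) now gives (14). ∎

From here on we set $R=t^{-1/2}$. The operator $X_1$ is built from bounded fields with integrable kernels, so $|\langle X_1\rangle|\le C\sqrt{A\langle K\rangle}$. Lemma 2 and $Y_R\ge0$ then give, for small $t$ and every cutoff,

$$
K+tW\ge t\langle W\rangle_0+\tfrac12K-Ct^2A,\qquad -CA\le\langle W\rangle_0\le0 .\tag{17}
$$

To find the coefficient of $t^2$, fix $\ell$, take $\Lambda>\ell+1$, and write $X=X_\ell$. We use a Schrieffer-Wolff transformation. Let $S$ be $X$ with each coefficient divided by the total energy of the quasiparticles it removes. Then $G=S-S^\dagger$ satisfies $[K,G]=-X-X^\dagger$.

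The momentum kernels of $X$ and $S$ are smooth and compactly supported, uniformly in $L$ and $\Lambda$. By Fourier inversion, each operator is an integral over $x$ of even products of bounded, smoothly smeared fields at points $x+y_i$, with weights decaying rapidly in the $y_i$. Anticommutators of these fields also decay rapidly. Hence the first and second commutators of $X+X^\dagger$ with $G$ have norm at most $C_\ell A$, and Taylor's formula gives

$$
e^{-tG}\big[K+t(X+X^\dagger)\big]e^{tG}=K+\tfrac12t^2[X+X^\dagger,G]+O_\ell(t^3A).
$$

The vacuum value of the commutator is $-2A\sigma_\ell$, where

$$
\sigma_\ell=A^{-1}\|K^{-1/2}X^\dagger\psi_0\|^2 .
$$

Its other normal ordered terms have an annihilator on the right or a creator on the left, and contribute at most $C_\ell\sqrt{A\langle K\rangle}$. The lowest energy of $K+t(X+X^\dagger)$ is therefore $-t^2\sigma_\ell A+O_\ell(t^3A)$. It is attained to this accuracy by $\psi_t=e^{tG}\psi_0$. The same expansion gives $\langle K\rangle=t^2\sigma_\ell A+O_\ell(t^3A)$ in this state.

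We must check that $\psi_t$ has negligible long-range Coulomb energy. Express $G$ through $e$ and $h$. For $|q|\le1$, commuting a monomial with $\rho_q$ shifts each momentum in turn by $q$, weighted by the charge of that field. Every monomial is neutral, so the resulting smooth kernel vanishes at $q=0$. Consequently

$$
[\rho_q,G]=q\cdot\int dx\,e^{-iqx}j(x),\qquad \|j(x)\|\le C_\ell .
$$

Duhamel's formula gives $\|\rho_q\psi_t\|\le\|\rho_q\psi_0\|+\int_0^t\|[\rho_q,G]\psi_s\|ds$. Plancherel's identity then yields $\langle Y_R\rangle\le CA/R^3+C_\ell t^2A$ in $\psi_t$.

We use (14) in $\psi_t$ for an upper bound on the energy. For a lower bound, (14) gives

$$
K+tW\ge t\langle W\rangle_0+(1-Ct^{1/2}-\ell^{-1/2})K+t(X+X^\dagger)-CA\,(t^{5/2}+t^2\ell^{-1/2}).
$$

Together these show that the lowest energy of $K+tW$ is

$$
t\langle W\rangle_0-t^2A\big[\sigma_\ell+O(\ell^{-1/2})+O_\ell(t^{1/2})\big].\tag{18}
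$$

Here $\sigma_\ell$ is bounded uniformly in $\ell$. Its two-quasiparticle part is controlled by $|\phi_k^\ell|\le C(1+|k|)^{-1/2}$. By (12), its four-quasiparticle part is dominated by $C\int d^2q\,V(q)^2\min(q^4,1)/(1+q^2)<\infty$.

Now take $d=1$ and $\tilde\mu\to0$, and finally $\ell\to\infty$. The amplitudes in $X^\dagger\psi_0$ become $-\phi_k$ for two quasiparticles and $(2\pi/A)(\bar b_{kp}\bar b_{k'p'}-\bar b_{kp'}\bar b_{k'p})$ for each unordered set of four. Dominated convergence gives $16\pi\sigma_\ell\to c_2+c_{\rm corr}$.

The first order term is

$$
\frac{\langle W\rangle_0}A=-\frac1{A^2}\sum_{k\ne p}V(k-p)\big(v_k^2v_p^2+u_kv_ku_pv_p\big).
$$

The tabulated integral $\int_0^\infty kJ_0(kr)(1+k^4)^{-1/2}dk=(J_0K_0)(r/\sqrt2)$ and its Laplacian give the Fourier transforms of $uv$ and $v^2$ at $\tilde\mu=0$. They are $J_0K_0/4\pi$ and $J_1K_1/4\pi$, both at argument $r/\sqrt2$. Hence $\langle W\rangle_0/A\to-\sqrt2\,c_1/16\pi+O(\tilde\mu)$.

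Restoring units, we have shown that for $\Delta$ of order $\Delta_0$,

$$
F(\Delta)=F_0(\Delta)-\nu\big[c_1E_X^{1/2}\Delta^{3/2}+(c_2+c_{\rm corr})E_X\Delta+o(E_X\Delta)\big].\tag{19}
$$

The Coulomb-free part $F_0$ is an elementary integral. With $\Theta=(\Delta^2+\mu^2/4)^{1/2}$, its limit as $L,\Lambda\to\infty$ is

$$
\begin{aligned}
\frac{F_0}\nu&=\Delta^2\ln\frac{\Theta-\mu/2}{\Delta_0}-\frac{\Delta^2}2-\frac\mu2\Big(\Theta+\frac\mu2\Big)\\
&=\Delta^2\ln\frac\Delta{\Delta_0}-\frac{\Delta^2}2-\mu\Delta+O(\mu^2).
\end{aligned}\tag{20}
$$

The same argument applies within the family (2). Its carrier states are $\prod_k(\cos\theta_k+\sin\theta_k\gamma_{0,k}^\dagger\gamma_{1,-k}^\dagger)\psi_0$. In scaled units, Wick's theorem bounds the quartic part of $X$ in such a state by

$$
C_\ell A^{-1}\Big(\sum_{|k|\le\ell}|\sin\theta_k|\Big)^2\le C_\ell\langle K\rangle ,
$$

so it can be absorbed in the error. With only the quadratic part of $X$ retained, $\psi_t$ itself belongs to the family. The BCS minimum thus obeys (19) without $c_{\rm corr}$.

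To complete the proof of Theorem 2, we locate the global minimum of $F$. For $\Delta\ge2\Delta_0$, Eq. (17) gives $F\ge F_0-C\tau\nu\Delta^2$. At any $L$ and $\Lambda$, the ratio $F_0/\Delta^2$ increases with $\Delta$, because each momentum contributes $-1/(\xi+\sqrt{\xi^2+\Delta^2})$. Since $\ln2>1/2$, it follows that $F\ge c\nu\Delta^2$ in this range.

For $\Delta\le\delta\Delta_0$, with $\delta$ small and fixed, use $\delta\Delta_0$ as the energy unit. Then $d\le1$, and $0\le\tilde\mu\le1$ for large $\mu$. Compare with $\tilde\mu=-1$, at a cost of at most $2(N_e+N_h)$. The carrier number is at most twice the quasiparticle number plus $CA$, and only $O(A)$ quasiparticle levels lie below any fixed energy. The cost is therefore at most $K/2+CA$. Using (17) and $\xi_k-E_k\ge-d^2/2\xi_k$, we obtain

$$
F\ge\nu\Delta^2\ln(2\delta)-C\nu\delta^2\Delta_0^2\ge-\nu\Delta_0^2/4 .
$$

Since $F(\Delta_0)\approx-\nu\Delta_0^2/2$, both ranges are excluded. They are also excluded for the BCS energy, which is no lower than $F$.

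In the remaining range, put $\Delta=\Delta_0(1+x)$. The leading part of (20) has a unique minimum at $x=0$, and it is nondegenerate. This forces $x=O(\tau)$, where

$$
\frac F{\nu\Delta_0^2}=-\frac12+x^2-c_1\tau\Big(1+\frac32x\Big)-\Big(\frac\mu{E_X}+c_2+c_{\rm corr}\Big)\tau^2+o(\tau^2).
$$

The minimum lies at $x=\frac34c_1\tau+o(\tau)$, and (4) gives (9).

By (5), $\mathbb P$ concentrates at this minimum, and $F\ge c\nu\Delta^2$ controls its tail. This gives (10). Finally, (5), (17) and the trial state $\psi_0$ bound the mean of $\langle K\rangle_z$ near the minimum by $Ct^2A$ in scaled units. Then (12) gives (11), since replacing $\Delta$ by $\Delta_0$ and $\tilde\mu$ by $0$ changes $v^2$ by a relative $O(\tau)$ in the integral norm. ∎

Theorems 1 and 2 show that, for equal masses, the high density state is gapped at any detuning. The same estimates cover the entire crossover when the cavity is red detuned.

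**Corollary.** *Let $m_e=m_h$. There is a threshold $\omega_c$, depending only on $E_X$ and $\Gamma$, such that the following holds for $\omega_R<\omega_c$. For each $\mu$ and all sufficiently large $\Lambda$, if the limiting ground state energy density is below that of the vacuum, then $n_{\rm ph}>0$ and $E_{\rm gap}>0$.*

*Proof.* For $d=0$ and $\tilde\mu=-1$, the splitting with $R=1$ and Lemma 1 give $W\ge-CK$. Choose the energy unit so that $Ct=1/2$, and call it $C_0E_X$. In physical units,

$$
W\ge-\tfrac12\big[H_{\rm kin}+C_0E_X(N_e+N_h)\big].
$$

Filling the free Fermi seas gives $F(0)\ge-\nu(\mu+C_0E_X)_+^2$. For $\mu\le-C_0E_X$ this already shows that $\Delta=0$ is not a minimizer.

For larger $\mu$, use $F\le F_0$, which holds because $\langle W\rangle_0\le0$. Choose $\omega_c$ so low that the exponential $\Delta_0$ exceeds $\mu+2C_0E_X$ for all $\mu$. Evaluating the first line of (20) at $\Delta^2=\Delta_0(\Delta_0+\mu)$ then gives

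$$
F_0=-\tfrac12\nu(\Delta_0+\mu)^2<-2\nu(\mu+C_0E_X)^2 .
$$

Thus $\min F<F(0)$ for large $\Lambda$, and Theorem 1 applies. ∎

We now express the high density results in terms of the total density $n=n_{\rm ph}+n_{\rm eh}$. By (10) and (11), the pair density is $n_{\rm eh}\simeq\nu g\sqrt n$, so the condensate is photon dominated. The carriers occupy a momentum range growing as $n^{1/4}$, and their limiting distribution has no Fermi step. The energy missed by the ansatz is

$$
\frac{\mathcal E_{\rm BCS}-\mathcal E}{A\,n_{\rm eh}}\longrightarrow c_{\rm corr}E_X .
$$

The chemical potential, which Ref. [2] identifies with the photoluminescence peak, is

$$
\mu=\omega_R+\Gamma\bigg[\ln\frac{g\sqrt n}{E_X}-\frac{3c_1}4\Big(\frac{E_X}{g\sqrt n}\Big)^{1/2}+o(n^{-1/4})\bigg].\tag{21}
$$

It passes through the renormalized cavity energy and continues to rise. The saturation found in Ref. [2] refers to the bare energy $\omega$, which diverges with the cutoff. A shift beyond the measured cavity energy was found in mean field theory in Ref. [6], and (20) has the form of the two-dimensional BCS solution [6,14]. Equation (21) establishes this behavior, with its Coulomb correction, for the exact ground state.

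In summary, the survival of electron-hole pairing in a dense polariton condensate does not depend on the BCS ansatz. For equal masses, screening cannot reduce the pair-breaking energy below $2g\sqrt{n_{\rm ph}}$ at any density. For all masses the ansatz becomes exact at high density, with leading error $c_{\rm corr}E_X$ per pair. We have not proved a gap for unequal masses, where the determinant loses its positivity. The results concern an equilibrium model with one cavity mode, and applying the expansion to a semiconductor requires $g\sqrt n$ to be large compared with $E_X$ and $|\mu|$ but small compared with the band gap and bandwidth.
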